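# SURFACE MECHANISM OF VORTEX NUCLEATION AND THE CRITICAL VELOCITY OF SUPERFLOW ALONG A WALL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the barrier for vortex nucleation disappears in a superfluid flowing along a flat wall on which the order parameter vanishes. For the Ginzburg–Pitaevskii free energy we prove, without any assumption on the shape of the fluctuation, that the barrier is positive below $V_c=\hbar/\sqrt3\,m\xi\propto(1-T/T_c)^{\nu}$ and closes as $(1-V/V_c)^{3/2}$. The coefficient is given by a parameter-free variational problem. In the bulk the exponent is $1/2$, so the wall lowers the barrier by an unbounded factor rather than by the factor of two given by the method of images. The barrier is crossed by a vortex-free surface layer whose thickness diverges at the threshold. The thermal shift of the critical velocity has the exponent $2/3$ in place of $2$.

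---

Since the work of Iordanskii and of Langer and Fisher [1], the decay of a superflow has been described as the passage of a vortex ring over a free energy barrier. At a wall the nucleus is usually taken to be a half-ring, which costs half as much [2]. Kusmartsev [3] argued that nucleation has a threshold, at which fluctuations in a layer near the wall remove the barrier altogether. From approximate recursion relations for a gas of half-rings he found $V_c\propto(1-T/T_c)^p$ with $p=1$. That approach does not give the height of the barrier below the threshold, which determines the velocity at which vortices actually appear.

In Ginzburg–Landau theory this height is known for several geometries. It vanishes as $(1-V/V_c)^{\gamma}$, with $\gamma=5/2$ in a wire [4] and $\gamma=3/2$ in a film [5]. In an unbounded three-dimensional fluid the saddle points are the Jones–Roberts waves [6], and Chiron and Mariş proved that the lowest one has $\gamma=1/2$ [7]. A reflecting boundary halves the barrier and leaves $\gamma$ unchanged [5]. In helium, however, the order parameter vanishes at the wall, and reflection is no longer exact. For such a wall the linear surface phonon is known [8], and so are numerical solitary waves in two dimensions [9]. The Landau velocity along a potential step, including its hard-wall limit, was studied in Ref. [10]. To our knowledge the nonlinear barrier near the threshold has not been found.

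We show here that this barrier has $\gamma=3/2$ in three dimensions, and we obtain its coefficient. The wall binds a long sound wave, and the binding cancels the leading dispersion of sound. A very weak nonlinearity is then enough to make the bound wave grow. We construct a path over the barrier from such waves and prove that no other path is lower to leading order, whether or not it contains vortices.

We start from the Ginzburg–Pitaevskii free energy [11],

$$
F=\int_{z>0}\Big[\frac{\hbar^2}{2m}|\nabla\Psi|^2-\alpha|\Psi|^2+\frac\beta2|\Psi|^4\Big],\qquad \Psi|_{z=0}=0 ,
\tag{1}
$$

and define

$$
\rho_s=\frac{m\alpha}{\beta},\qquad \xi=\frac{\hbar}{\sqrt{2m\alpha}},\qquad V_c=\frac{\hbar}{\sqrt3\,m\xi},\qquad F_\xi=\frac{\hbar^2\rho_s\xi}{m^2}.
$$

Here $V_c$ is the classical stability limit of uniform flow. For a flow of velocity $V$ along $x$, let $\alpha_V=\alpha-mV^2/2>0$ and $\Psi=(\alpha_V/\beta)^{1/2}e^{imVx/\hbar}\psi$, and measure lengths in units of $\hbar/\sqrt{m\alpha_V}$. The laminar state is $\psi=f(z)=\tanh z$.

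We allow any fluctuation $\chi=\psi-f$ in the Sobolev space $H^1_0$. With the usual substitution $\psi=fu$ [12], its cost is

$$
F-F_{\rm lam}=F_\xi\Big(2-\frac{2V^2}{3V_c^2}\Big)^{1/2}S_v,\qquad S_v=E-vP,\qquad v^2=\frac{2V^2}{3V_c^2-V^2},
\tag{2}
$$

$$
E=\frac12\int\big[f^2|\nabla u|^2+f^4(1-|u|^2)^2\big],\qquad P=-\int{\rm Im}\,(\bar\chi\chi_x).
$$

Subscripts $x,y,z$ denote derivatives. The barrier $B(v)$ is the infimum of $\max S_v$ over all continuous paths from $\chi=0$ to a state with $S_v<0$.

This is also the barrier for nucleating a large half-ring, because all states with $S_v<0$ can be joined to each other without leaving that set. Indeed, stretching a state along $y$ by a factor $s\ge1$ changes $S_v$ into

$$
sS_v-\tfrac12(s-s^{-1})\int|\chi_y|^2\le sS_v .
$$

Take two states with $S_v<0$. By continuity we may give them compact supports, and we separate them along $x$. Stretch the first until its free energy is negative enough to pay for switching on the second. Then stretch the second until it pays for switching off the first. Finally undo the stretching. Throughout this path $S_v<0$.

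We first examine the threshold $v=1$. For a vortex-free state $u=\sqrt{1-\eta}\,e^{i\varphi}$ we have $P=\int f^2\eta\varphi_x$ and

$$
2(E-P)=Q-I,
\tag{3}
$$

$$
Q=\int f^2\Big[\tfrac14|\nabla\eta|^2+|\nabla\varphi|^2+f^2\eta^2-2\eta\varphi_x\Big],\qquad
I=\int f^2\eta\Big[|\nabla\varphi|^2-\frac{|\nabla\eta|^2}{4(1-\eta)}\Big].
$$

We write $\|g\|^2=\int f^2|g|^2$. A function of $z$ obeys

$$
\int_0^\infty|g|^2dz\le2\|g\|^2+4\|g'\|^2,\qquad f^2(z)|g(z)|^2\le2\|g\|\,\|g'\| .
\tag{4}
$$

The first inequality follows by integrating $f'|g|^2=(1-f^2)|g|^2$ by parts, and the second holds because $f$ increases. By the first one and Hardy's inequality, $\|g\|+\|\nabla g\|<\infty$ is equivalent to $fg\in H_0^1$. Smooth functions vanishing near the wall are therefore dense, and the integrations by parts below give no boundary terms.

Introduce the three profiles

$$
n=1+\frac{zf'}{f},\qquad b=\frac{f-zf'}{2f^2},\qquad d=\frac{n^2}{4}-b^2 .
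$$

Differentiation gives

$$
-\tfrac14(f^2n')'+f^4n=f^2,\qquad (f^2b)'=f^2(n-1).
\tag{5}
$$

We have $1<n\le2$ and $b\ge0$. Since $f\le z$,

$$
\frac n2-b=\frac{(1-f)\,[z(1+f)^2-f]}{2f^2}\ge\frac{n-1}{2}.
$$

Hence

$$
d\ge\tfrac14(n-1)>0,\qquad 0\le\tfrac12-b\le\sqrt d .
\tag{6}
$$

The functions $n-1$, $n'$, $\frac12-b$ and $d$ are all $O(e^{-z})$.

Put $\eta=nh$ and $r=\varphi_x-h$. The first of Eqs. (5) gives

$$
Q=\tfrac14\|n\nabla h\|^2+\|\varphi_y\|^2+\|\varphi_z\|^2+\|\sqrt n\,r\|^2-\int f^2(n-1)\varphi_x^2 .
\tag{7}
$$

In the last term substitute $\varphi_x^2=r^2+2h\varphi_x-h^2$, and integrate by parts using the second of Eqs. (5). This term becomes

$$
-\int f^2(n-1)r^2+2\int f^2b\,(rh_z-h_x\varphi_z).
$$

Thus $Q$ is a sum of squares:

$$
Q=\|r+bh_z\|^2+\|\varphi_z-bh_x\|^2+\|\sqrt d\,h_x\|^2+\|\sqrt d\,h_z\|^2+\|\varphi_y\|^2+\tfrac14\|nh_y\|^2 .
\tag{8}
$$

In the bulk problem $h_x^2$ is penalized everywhere. In Eq. (8) the penalty is confined to the healing layer, and its total weight is

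$$
A=\int_0^\infty f^2d\,dz=\frac{2\pi^2-3}{36}.
\tag{9}
$$

To check this value, write

$$
4f^2d=(f^2-1)+2zff'+2zf'/f+z^2f'^2-(zf'/f)^2 .
$$

The five terms integrate to $-1$, $1$, $\pi^2/4$, $(\pi^2-6)/18$ and $-\pi^2/12$.

Outside the healing layer $b\to1/2$. For long waves the first two squares in Eq. (8) then vanish if $h\simeq\varphi_x$ and $\varphi_z\simeq\varphi_{xx}/2$. This is a diffusion equation, with the distance from the wall in the role of time. For a real function $\Phi(x,y)$ we therefore define

$$
\varphi^0=e^{z\partial_x^2/2}\Phi,\qquad W=\varphi^0_x,\qquad J=\int_{z>0}W^3,
$$

$$
N=\int\Phi^2,\qquad Y=\int(\partial_x^{-1}\Phi_y)^2,\qquad X=\int\Phi_{xx}^2 .
$$

The last three integrals are over the wall. By Plancherel's theorem, $\int_{z>0}W^2=N$ and $\int_{z>0}(\varphi^0_y)^2=Y$. The coefficient of the barrier will involve the pure number

$$
\kappa=\sup_{\Phi}\frac{J}{N^{3/4}\,Y^{1/4}X^{1/2}},
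\tag{10}
$$

where the supremum is over nonzero $\Phi$ with finite $N,Y,X$.

This number is finite, by an anisotropic Sobolev inequality familiar from the Kadomtsev–Petviashvili equation [13]. Let $|\cdot|_2$ be the $L^2$ norm in a plane of fixed $z$. From $\partial_y\int W^2dx=-2\int W_x\varphi^0_y\,dx$ we get

$$
\sup_y\int W^2dx\le|W_x|_2\,|\varphi^0_y|_2 .
$$

Combining this with $\sup_xW^2\le(\int W^2dx\int W_x^2dx)^{1/2}$ and Hölder's inequality gives

$$
\int|W|^3dx\,dy\le|W|_2^{3/2}\,|W_x|_2\,|\varphi^0_y|_2^{1/2}.
$$

Since $|W_x|_2^2\le X$ for every $z$, integration over $z$ yields

$$
M\equiv\int_{z>0}|W|^3\le N^{3/4}Y^{1/4}X^{1/2}.
\tag{11}
$$

For the trial function $\Phi=xe^{-x^2/2}\,{\rm sech}^2y$ one finds $N=2\sqrt\pi/3$, $Y=16\sqrt\pi/15$, $X=5\sqrt\pi/2$ and $J=(64/405)\sqrt{2\pi/3}$. Hence $0.08<\kappa\le1$.

We now construct a path over the barrier. Choose $\Phi$ with $J>0$ whose Fourier transform is smooth, compactly supported, and zero near $k_x=0$. By Eq. (11) and density, such functions come arbitrarily close to the supremum (10).

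Set $1-v=\delta^4$ and build $\varphi^0$ and $W$ from $\delta^3\Phi(\delta x,\delta^3y)$. Then $W=O(\delta^4)$ and $\int W^2=O(\delta^2)$. The derivatives $\partial_x,\partial_z,\partial_y$ bring factors $\delta,\delta^2,\delta^3$. A coefficient that decays like $e^{-z}$ brings an extra $\delta^2$ to any integral.

The path, with amplitude $a\ge0$ as its parameter, is

$$
h=a\big(W+\tfrac12W_z\big),\qquad \varphi=a\big(\varphi^0+\mu W_x\big),\qquad \mu(z)=\int_z^\infty\big(\tfrac12-b\big)dz' .
\tag{12}
$$

Along it,

$$
r+bh_z=a\big[\mu W_{xx}+(b-\tfrac12)W_z+\tfrac12bW_{zz}\big],\qquad
\varphi_z-bh_x=a\big(\mu-\tfrac12b\big)W_{xz}.
$$

Both expressions have squared norm $O(\delta^8)$, as do $\sqrt d\,h_z$ and $nh_y$. With $N,Y,X,J$ referring to the unscaled $\Phi$, we obtain

$$
Q=a^2\delta^6(Y+AX)+O(\delta^8),\qquad I=a^3\delta^6J+O(\delta^8),\qquad P=a^2\delta^2N+O(\delta^4),
$$

uniformly for bounded $a$. Therefore

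$$
S_v=\delta^6\Big[a^2\big(N+\tfrac12Y+\tfrac12AX\big)-\tfrac12a^3J+O(\delta^2)\Big].
$$

The bracket becomes negative at a fixed value of $a$. Its maximum tends to $16(N+Y/2+AX/2)^3/(27J^2)$.

Dilations of $x$ and $y$ leave the ratio (10) unchanged, and we use them to make $Y=2N/3$ and $AX=4N/3$. Then $(N+Y/2+AX/2)^3=3\sqrt6\,A\,N^{3/2}Y^{1/2}X$, so that

$$
\limsup_{v\uparrow1}\frac{B(v)}{(1-v)^{3/2}}\le\frac{16\sqrt6}{9}\,\frac{A}{\kappa^2}.
\tag{13}
$$

For $v'>v$ we have $S_{v'}\le(v'/v)S_v$, because $E\ge0$. Hence Eq. (13) also gives $B(v)=0$ for all $v\ge1$.

To show that no other path is lower, we prove the following statement. *For every $\Gamma>\kappa^4/(128A^2)$ there is an $E_0>0$ such that all states satisfy*

$$
P\le E+\Gamma E^3\qquad\text{whenever }E<E_0 .
\tag{14}
$$

We treat first vortex-free states with $|\eta|\le\sigma$ and with $\eta,\varphi$ of bounded support. We may assume $P>E$. Fix a small wave number $\theta\le1/2$. The numbers $\sigma$ and $E$ will be taken small depending on $\theta$. Below, $C$ denotes absolute constants and $C_\theta$ constants that depend only on $\theta$.

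Take the Fourier transform in $x$ and $y$, with wave vector $(k,k_y)$, and put $w=ik\varphi$. In this step norms involve only the integral over $z$. Let $q$ be the sum of the first four squares in Eq. (8) at the given wave vector. Equations (7) and (8) give

$$
R\equiv\tfrac14\|nh'\|^2+\tfrac14k^2\|nh\|^2+\|\varphi'\|^2+\|\sqrt n\,r\|^2=q+\int f^2(n-1)|w|^2dz .
$$

Use $|w|^2\le\frac32|r|^2+3|h|^2$, together with $\frac32(n-1)\le\frac34n$ and Eq. (6). The last integral is then at most $\frac34R+12q/k^2$, so

$$
R\le(4+48/k^2)\,q .
\tag{15}
$$

Let $\zeta=e^{-k^2z/2}$. For $|k|\le\theta$, let $c\,\zeta$ be the orthogonal projection of $w$ on $\zeta$ with respect to $\|\cdot\|$. For $|k|>\theta$, set $c=0$. With $\tilde h=h-c\zeta$, we claim that

$$
\|r\|^2+\|h'\|^2+k^2\|\tilde h\|^2+\|\varphi'-\tfrac i2kc\zeta\|^2+\sup_zf^2|\tilde h|^2\le C_\theta\,q ,
\tag{16}
$$

and that the constant is absolute when $|k|\le\theta$. For $|k|>\theta$ the claim follows directly from Eqs. (15) and (4).

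For $|k|\le\theta$, Eq. (15) gives $\|w'\|^2\le Cq$. Consequently

$$
r-br'=(r+bh')-bw'
$$

has norm at most $C\sqrt q$. The real part of its scalar product with $r$ equals $\|r\|^2+\frac12\int(f^2b)'|r|^2dz\ge\|r\|^2$. Thus $\|r\|^2\le Cq$, and so $\|bh'\|^2\le Cq$. Since $b^2+d\ge1/4$, we also get $\|h'\|^2\le Cq$.

Next consider

$$
Z\equiv w'+\tfrac12k^2w=ik(\varphi'-ikbh)+\tfrac12k^2r+k^2(\tfrac12-b)h .
$$

By Eq. (6), $\|Z\|\le C|k|\sqrt q$. The function

$$
g(z)=\int_1^ze^{-k^2(z-z')/2}Z(z')\,dz'
$$

differs from $w$ by a multiple of $\zeta$. On $z>1$, Young's inequality bounds its norm by $Ck^{-2}\|Z\|$. On $z<1$, Schwarz's inequality gives $|g|\le Cz^{-1/2}\|Z\|$.

The orthogonal remainder $\tilde w=w-c\zeta$ has norm at most $\|g\|$, and it satisfies $\tilde w'+k^2\tilde w/2=Z$. Hence

$$
\|\tilde w\|\le C\sqrt q/|k|,\qquad \|\tilde w'\|\le C|k|\sqrt q .
$$

Now $\tilde h=\tilde w-r$ and $\varphi'-\frac i2kc\zeta=\tilde w'/(ik)$. Applying the second inequality (4) to $\tilde w$ and to $r$ completes the proof of Eq. (16).

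For $|k|\le\theta$ it follows that

$$
|kc|\,\|\sqrt d\,\zeta\|\le|k|\,\|\sqrt d\,h\|+|k|\,\|\sqrt d\,\tilde h\|\le(1+C\theta)\sqrt q .
$$

We also have $\|\sqrt d\,\zeta\|^2\ge A-Ck^2$ and $\|\zeta\|^2\ge k^{-2}-1$. Therefore

$$
Ak^2|c|^2\le(1+C\theta)\,q,\qquad |c|^2/k^2\le(1+C\theta)\|w\|^2 .
\tag{17}
$$

We return to real space and let $\Phi$ have the Fourier transform $c/(ik)$. Then $W$ is the inverse transform of $c\zeta$, and $h=W+\tilde h$. Integrating Eq. (17) over the wave vectors, with and without the factor $k_y^2/k^2$ in its second part, gives

$$
Y+AX\le(1+C\theta)Q,\qquad N\le(1+C\theta)\|\varphi_x\|^2 .
\tag{18}
$$

The quadratic part of $E$ is

$$
E_2=\tfrac12\Big(\tfrac14\|n\nabla h\|^2+\|\sqrt n\,h\|^2+\|\nabla\varphi\|^2\Big),
$$

and $|I|=2|E-E_2|\le C\sigma E$. Since $P>E$, Eq. (3) gives $Q\le C\sigma E$. From $2E_2\ge\|\varphi_x-r\|^2+\|\varphi_x\|^2$ and Eq. (16) we then get

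$$
\|\varphi_x\|^2\le E_2+\|r\|\,\|\varphi_x\|\le(1+C_\theta\sqrt\sigma)E .
$$

For small $\sigma$ this means

$$
N\le(1+C\theta)E .
\tag{19}
$$

It remains to compare $I$ with $J$. By Eqs. (8) and (16), each of

$$
r,\quad h_y,\quad h_z,\quad\varphi_y,\quad\tilde h_x,\quad\tilde h_y,\quad\varphi_z-\tfrac12W_x
$$

has squared norm at most $C_\theta Q$. For $\tilde h_y$ we have used $\int W_y^2\le\theta^2Y$. In addition, $\sup_zf^2|\tilde h|_2^2\le C_\theta Q$, and $\int\tilde h^2\le CE$ by Eqs. (4) and (19). Apply the planar inequality $\int|g|^3\le C|g|_2^2\,|g_x|_2^{1/2}|g_y|_2^{1/2}$ at each $z$. This gives

$$
\int f^2|\tilde h|^3\le C\,\sup_z\big(f|\tilde h|_2\big)\Big(\int\tilde h^2\Big)^{1/2}\|\tilde h_x\|^{1/2}\|\tilde h_y\|^{1/2}\le C_\theta\sqrt E\,Q .
\tag{20}
$$

The field $W$ contains only wave numbers $|k|\le\theta$, and $W_z=W_{xx}/2$. By Bernstein's inequality, in each plane the $L^3$ norms of $W_x$ and $W_z$ are at most $C\theta$ and $C\theta^2$ times that of $W$. Integrating $\partial_z\int|W|^3dx\,dy$ from infinity, we obtain

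$$
\int|W_x|^3\le C\theta^3M,\qquad \sup_z\int|W|^3dx\,dy\le C\theta^2M .
\tag{21}
$$

The definition of $I$, with $|hr|\le\theta h^2+r^2/\theta$, gives

$$
\Big|I-\int f^2h^3\Big|\le C\int f^2|h|\Big[\varphi_y^2+\varphi_z^2+|\nabla h|^2+\frac{r^2}{\theta}+(\theta+e^{-z})h^2\Big].
$$

Since $|h|\le\sigma$, the fields listed above contribute at most $C_\theta\sigma Q$. What is left is

$$
C\int f^2|h|\,\big[W_x^2+(\theta+e^{-z})h^2\big].
$$

By Hölder's inequality and Eq. (21), this is at most $C\theta M+C\int f^2|\tilde h|^3$.

Finally, $|h^3-W^3|\le\theta|W|^3+C_\theta|\tilde h|^3$, and $\int(1-f^2)|W|^3\le C\theta^2M$. Together with Eq. (20) these estimates yield

$$
I\le J+C\theta M+C_\theta\big(\sigma+\sqrt E\big)Q .
\tag{22}
$$

Take $\sigma$ and $E$ so small that the last term is below $\theta Q$. Equations (3), (10), (11) and (18) then give

$$
2(P-E)\le(\kappa+C\theta)N^{3/4}Y^{1/4}X^{1/2}-(1-C\theta)(Y+AX)\le\Big(\frac{\kappa^4}{64A^2}+C\theta\Big)N^3 ,
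$$

where the last step is a maximization over $X$ and $Y$. With Eq. (19) and $\theta$ small enough, this proves Eq. (14) for $|\eta|\le\sigma$.

A general state of small energy may contain small vortex loops or deep density holes. We remove them by an auxiliary minimization, a device used for the bulk problem in Ref. [14]. Suppose that Eq. (14) fails for some state. By continuity we may take this state to be supported in a rectangular box $K$ resting on the wall, with sides longer than one. Minimize $G(E)-P$ over $\chi\in H_0^1(K)$ with $E<2E_0$, where

$$
G(E)=E+\Gamma E^3+\frac{[\max(E-E_0,0)]^2}{2E_0-E}.
$$

On the box, $E$ is coercive and weakly lower semicontinuous, and $P$ is weakly continuous. A minimizer therefore exists. The minimum is negative, so the minimizer also has $P>E+\Gamma E^3$. It solves

$$
\Delta\psi+2i\lambda\psi_x=2(|\psi|^2-1)\psi,\qquad 0<\lambda=1/G'(E)\le1 .
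$$

The maximum principle applied to $e^{i\lambda x}\psi$ gives $|\psi|^2\le1+\lambda^2/2$. Thus $e^{i\lambda x}\chi$ and its Laplacian are bounded by absolute constants. Odd reflection across the faces of $K$ and interior elliptic estimates then bound $\chi$ in $C^{1,1/2}$, uniformly in $K$ and $E_0$.

Since $\chi$ vanishes on the wall, $u=1+\chi/f$ is uniformly bounded and Hölder continuous up to the wall. But $\int f^4\eta^2\le4E_0$. For small $E_0$ this forces $|\eta|\le\sigma$ everywhere. The minimizer is then vortex-free, with $u=1$ outside $K$, and it contradicts the case already proved. This establishes Eq. (14) for all states.

For $0<v<1$ and $E<E_0$ we now have $S_v\ge(1-v)E-\Gamma E^3$. Let

$$
E_*=\min\Big\{\tfrac12E_0,\ \sqrt{(1-v)/(3\Gamma)}\Big\}.
$$

Then $S_v\ge\frac23(1-v)E\ge0$ for $E\le E_*$. Every path to a state with $S_v<0$ must therefore cross the level $E=E_*$, and

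$$
B(v)\ge\tfrac23(1-v)E_*>0 .
$$

Letting $v\uparrow1$ and then $\Gamma\downarrow\kappa^4/(128A^2)$ reproduces exactly the constant in Eq. (13). Hence

$$
B(v)=\frac{16\sqrt6}{9}\,\frac{A}{\kappa^2}\,(1-v)^{3/2}\,[1+o(1)],\qquad v\uparrow1 .
\tag{23}
$$

Near the threshold $1-v\simeq\frac32(1-V/V_c)$. By Eq. (2), the barrier in physical units is positive for $0<V<V_c$ and zero for $V\ge V_c$. As $V\uparrow V_c$ it obeys

$$
\boxed{\;\Delta F=C_0\,\frac{\hbar^2\rho_s\xi}{m^2}\Big(1-\frac{V}{V_c}\Big)^{3/2}[1+o(1)],\qquad C_0=\frac{4(2\pi^2-3)}{9\sqrt3\,\kappa^2}\;}
\tag{24}
$$

This is our main result. The lowest bulk saddle has free energy proportional to $F_\xi(1-V/V_c)^{1/2}$ [7]. The ratio of the wall barrier to the bulk barrier therefore tends to zero as $1-V/V_c$, and the factor $1/2$ of the image construction fails near the threshold.

Equation (24) fixes the critical velocity together with its first correction. We adopt the usual activation criterion, according to which vortices appear at the velocity $V_*$ where $\Delta F$ falls to $\Lambda k_BT$. Here $\Lambda$ is the logarithm of the number of attempts. Write $\xi=\xi_0(1-T/T_c)^{-\nu}$. For $\Lambda k_BT\ll F_\xi$ we find

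$$
V_*=\frac{\hbar}{\sqrt3\,m\xi_0}\Big(1-\frac T{T_c}\Big)^{\nu}\left\{1-\Big(\frac{\Lambda k_BT}{C_0F_\xi}\Big)^{2/3}[1+o(1)]\right\}.
\tag{25}
$$

The bulk saddle, or half of it, would give the power $2$ instead of $2/3$, and hence a much smaller shift.

The leading exponent in Eq. (25) is the usual scaling value $p=\nu$. It equals $1/2$ for Landau coefficients and $2/3$ for the modified coefficients used for helium [11]. The value $p=1$ in Ref. [3] was read off from the variable that multiplies the ring area in the Boltzmann factor. The impulse of a ring is proportional to $\rho_s$, so that variable measures the current $\rho_sV$ rather than the velocity.

The path (12) gives a definite form to the near-wall layer envisaged in Ref. [3]. With $\epsilon=1-V/V_c$, the fluctuation at the top of the barrier extends over $\xi\epsilon^{-1/4}$ along the flow and over $\xi\epsilon^{-3/4}$ across it. It penetrates a distance $\xi\epsilon^{-1/2}$ into the liquid, and its relative change of density is of order $\epsilon$. It contains no vortices. These can form afterwards, at no further cost in barrier height.

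Equations (23) and (24) are rigorous statements about the functional (1) with an ideal flat wall. Their application requires a channel wider than the lengths just given. Roughness or a soft wall may lower the threshold itself [10]. Equation (25) also relies on the activation criterion and on $F_\xi\gg\Lambda k_BT$. That condition can hold in a weakly interacting condensate, which has an energy of the same form. It fails in $^4$He close to the $\lambda$ point, where $F_\xi$ is comparable to $k_BT$ and critical fluctuations beyond Eq. (1) matter. The constant $\kappa$ is characterized exactly by Eq. (10), but we have only bounded its numerical value.

In summary, we have found the barrier for vortex nucleation near the threshold of superflow along a hard wall. The main results are the following. 1) The barrier, minimized over all paths, stays positive up to $V_c\propto(1-T/T_c)^\nu$ and vanishes there according to Eq. (24), with the exponent $3/2$. 2) It is crossed by a vortex-free surface fluctuation of diverging thickness, whose cost is a vanishing fraction of the bulk barrier. 3) The critical velocity for thermal nucleation follows Eq. (25), with a shift of exponent $2/3$.

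---

[1] S. V. Iordanskii, Sov. Phys. JETP **21**, 467 (1965); J. S. Langer and M. E. Fisher, Phys. Rev. Lett. **19**, 560 (1967).

[2] G. E. Volovik, JETP Lett. **15**, 81 (1972); É. Varoquaux, C. R. Physique **7**, 1101 (2006).

[3] F. V. Kusmartsev, Phys. Rev. Lett. **76**, 1880 (1996); cond-mat/9601143.

[4] J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967).

[5] M. A. Skvortsov and A. V. Polkin, arXiv:2506.18130; I. M. Artemov and M. A. Skvortsov, arXiv:2607.21801. The exponents in Refs. [4,5] are stated for the current and are half of those quoted here for the velocity.

[6] C. A. Jones and P. H. Roberts, J. Phys. A **15**, 2599 (1982).

[7] D. Chiron and M. Mariş, Commun. Math. Phys. **326**, 329 (2014); arXiv:1210.1315. Their main theorem shows that the least action of a travelling wave in three dimensions is asymptotic to a positive constant times $(c_s^2-c^2)^{1/2}$ as its speed $c$ approaches the sound speed $c_s$.

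[8] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988); P. V. Pikhitsa and U. R. Fischer, Phys. Rev. B **99**, 184504 (2019); arXiv:1812.08002.

[9] P. Mason, N. G. Berloff and A. L. Fetter, Phys. Rev. A **74**, 043620 (2006); cond-mat/0605648.

[10] A. Kanjo and H. Takeuchi, arXiv:2601.04006.

[11] V. L. Ginzburg and L. P. Pitaevskii, Sov. Phys. JETP **7**, 858 (1958); V. L. Ginzburg and A. A. Sobyanin, Sov. Phys. Usp. **19**, 773 (1976).

[12] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[13] A. de Bouard and J.-C. Saut, Ann. Inst. H. Poincaré C **14**, 211 (1997).

[14] F. Béthuel, P. Gravejat and J.-C. Saut, Commun. Math. Phys. **285**, 567 (2009); M. Mariş, Ann. of Math. **178**, 107 (2013).
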